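# Charge transport through arbitrary DNA sequences mediated by guided radial polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a three-dimensional, semi-classical, tight-binding model of DNA indicate that twist polarons cross a single foreign base pair and that radial polarons do not. With realistic ionization energies, they gave only trapping or reflection. We prove that the same fully nonlinear model can transport a localized charge through *every* sequence of base pairs, with realistic ionization energies included. The carrier is a radial polaron guided by a freely evolving supersonic wave of the hydrogen bonds, prepared in the initial data. For small values of the adiabatic parameter $\tau$, the charge crosses $\exp(\gamma\tau^{-1/6})$ base pairs with an exponentially small loss. The constant $\gamma>0$ does not depend on the sequence.

## 1 Introduction

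Whether a charge can travel coherently along DNA matters both for oxidative damage and for molecular electronics. The main obstacle is the sequence itself. A-T and C-G pairs differ in the stiffness of their hydrogen bonds and in their ionization energies. The second difference can exceed the width of the electronic band.

Hennig, Archilla and Agarwal [1] coupled a tight-binding charge to the radial and angular motions of the twist-opening model [2]. The fully nonlinear version [3] supports radial and twist polarons, which are set in motion by a local kick. Palmero, Archilla, Hennig and Romero [4] simulated their collision with one foreign base pair, keeping the ionization energies equal. Twist polarons were transmitted, whereas radial polarons were reflected or trapped. With a realistic energy difference of 0.5 eV, their preliminary tests gave only trapping or reflection, and they left this case open.

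Transport of a particle by a wave has been studied in other settings. Electrons surf on acoustic solitons in anharmonic chains [5]. Moving potential wells carry excitations along disordered spin chains [6] and electrons through silicon [7,8]. In [6–8] the well is imposed from outside.

Adiabatic theorems that include the reaction of the charge on a classical lattice are known for the Landau–Pekar equations [9,10]. The estimate of [10] assumes a spectral gap, and it is useful for lattice times short compared with the inverse of the adiabatic parameter. We know of no published proof of polaron transport through an arbitrary sequence.

In this paper we treat chains in which the stiffnesses, ionization energies and transfer integrals all vary arbitrarily within fixed bounds. There is no external field. We choose a free radial wave that levels the effective site energies around one moving point, and we prove that a charge placed there follows it over an exponentially long distance. We call this carrier a *guided polaron*, because its binding comes mainly from the prepared wave and not from self-trapping.

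There are two difficulties. The wave has other troughs, so the occupied level need not be isolated in the spectrum. Moreover, the charge drives the undamped lattice for an exponentially long time. Our tools are iteration on shrinking complex strips [11,12], exponential weights [13], and a sign argument in the spirit of Krein's theory [14]. Exponentially long decoupling of fast and slow oscillations is classical in finite dimensions [15].

## 2 DNA model

### 2.1 Description

Base pair $n\in\mathbb Z$ has radial displacement $r_n$ and angular displacement $\phi_n$. We use the scaled units of [4] and write $x_n=(r_n,R_0\phi_n)$. The distance between consecutive bases changes by

$$
d_n=\big[a^2+(R_0+r_n)^2+(R_0+r_{n-1})^2-2(R_0+r_n)(R_0+r_{n-1})\cos(\theta_0+\phi_n-\phi_{n-1})\big]^{1/2}-l_0 . \tag{1}
$$

Here $a>0$ is the axial rise, $R_0$ the radius and $\theta_0\in(0,\pi/2)$ the equilibrium twist. The constant $l_0$ makes $d_n=0$ at $x=0$.

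### 2.2 Hamiltonian

The energy is $\frac12\|\dot x\|^2+\frac12\langle x,Kx\rangle+\langle c,h(x)c\rangle$, where $\|c\|=1$ and

$$
\begin{aligned}
\langle x,Kx\rangle&=\sum_n\big[b_nr_n^2+R_0^2\Omega^2(\phi_n-\phi_{n-1})^2\big],\\
(h(x)c)_n&=(E_n+kr_n)c_n-V_{n+1}c_{n+1}-V_nc_{n-1},\qquad V_n=J_n(1-\alpha d_n).
\end{aligned}\tag{2}
$$

We take $k>0$ and $\alpha\ge0$. Unlabelled norms are $\ell^2$ norms or the corresponding operator norms.

A *chain* is any choice of $(b_n,J_n,E_n)$ with $0<b_-\le b_n\le b_+$ and $1\le J_n\le J$, such that the numbers $\tilde E_n=E_n-J_n-J_{n+1}$ lie in an interval of length $\Delta$. The model of [4] has $J_n=1$, with $b_n=0.8$ for A-T and $b_n=1.2$ for C-G.

### 2.3 Dynamical equations

The equations of motion are

$$
i\tau\dot c=h(x)c,\qquad \ddot x+Kx=-\nabla_x\langle c,h(x)c\rangle . \tag{3}
$$

Since $a>0$, the map $h$ is analytic, with bounded derivatives of each order, in a fixed complex neighbourhood of any set of real configurations with bounded $r_n$.

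Our only further assumption on the chain is that, for some $\rho>0$,

$$
\Delta<(k-4\alpha J)\rho,\qquad \rho\le R_0(1-\cos\theta_0). \tag{4}
$$

The second inequality is not needed if $\alpha=0$. We shift the energy origin so that $k\rho-\Delta\le\tilde E_n\le k\rho$.

The parameters of [4] are $k=J=1$, $R_0=63.1$ and $\theta_0=36^\circ$, with an energy unit of 0.1 eV. They allow $\rho=12$. Thus (4) admits any spread of ionization energies below 1.15 eV for $\alpha=0.01$, and below 0.96 eV for $\alpha=0.05$.

## 3 Charge transport mediated by guided polarons

### 3.1 Guided polarons

The quadratic form of $h$ is

$$
\langle f,hf\rangle=\sum_nV_n|f_n-f_{n-1}|^2+\sum_nU_n|f_n|^2,\qquad U_n=\tilde E_n+kr_n+\alpha(J_nd_n+J_{n+1}d_{n+1}). \tag{5}
$$

If every $U_n$ vanishes, $h$ is a weighted Laplacian and the sequence creates no potential wells. We first show that radial displacements can achieve this.

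Let $\mathcal B$ be the set of configurations with $\phi=0$ and $-\rho\le r_n\le0$. For $\alpha>0$, equations (1) and (4) give on $\mathcal B$

$$
0\le \frac{\partial d_n}{\partial r_n}=\frac{R_0+r_n-(R_0+r_{n-1})\cos\theta_0}{d_n+l_0}\le1, \tag{6}
$$

and likewise for $\partial d_n/\partial r_{n-1}$. Hence $-2\rho\le d_n\le0$. In all cases $V_n\ge1$ on $\mathcal B$.

**Lemma 1.** Let $\rho_-=\rho-(\Delta+4\alpha J\rho)/k>0$. For every chain there are $\rho_n\in[\rho_-,\rho]$ such that the configuration $x^*_n=(-\rho_n,0)$ has $U_n(x^*)=0$ for all $n$.

*Proof.* The map $r_n\mapsto-[\tilde E_n+\alpha(J_nd_n+J_{n+1}d_{n+1})]/k$ sends $\mathcal B$ into $\{-\rho\le r_n\le-\rho_-\}$. Its Lipschitz constant in the supremum norm is at most $4\alpha J/k<1$. Take its fixed point. ∎

Exact levelling is unnecessary. Given a speed $v$, we call amplitudes $\rho_n\in[\rho_-,\rho]$ *admissible* if $|U_n(x^*)|\le1/v$ for all $n$. The guiding wave $x^0$ is

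$$
r^0_n(t)=-\rho_n\cos\!\big(\sqrt{b_n}\,(t-n/v)\big),\qquad \phi^0_n=0 . \tag{7}
$$

It solves $\ddot x^0+Kx^0=0$. Each base pair oscillates at its own frequency and reaches its levelled position at time $n/v$. Near the point $n=vt$ the charge therefore sees a well $U_n\asymp(n-vt)^2/v^2$, up to $O(1/v)$. Its lowest state has width $w=\sqrt v$.

### 3.2 Kicked polarons

For comparison, we recall the numerical results for locally kicked polarons. In a chain with uniform stiffness, random site energies destroy the mobility of radial polarons at a half-width of about 0.005 eV for $\alpha=0.0002$. For twist polarons with $\alpha=0.05$, the threshold is about 0.05 eV [3]. Reference [4] establishes numerically that twist polarons cross one pair of different stiffness, also in the presence of weak disorder.

### 3.3 DNA chains with an arbitrary sequence

**Theorem.** Assume (4). There are $\gamma_0,C_0,w_0>0$, depending only on $k,\alpha,a,R_0,\theta_0,\Omega,b_\pm,J,\Delta,\rho$, with the following property. Let

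$$
w\ge w_0,\qquad v=w^2,\qquad 0<\tau\le w^{-6},\qquad N\ge v,\qquad M:=N/\tau\le e^{\gamma_0w}. \tag{8}
$$

For every chain and all admissible amplitudes there are a finite-energy solution of (3) and unit vectors $\psi(t)$ such that, for $0\le t\le T:=N/v$:

**(a)** The charge stays localized and moves from site $0$ to site $N$:

$$
\min_\Theta\|c(t)-e^{i\Theta}\psi(t)\|\le e^{-\gamma_0w},\qquad |\psi_n(t)|\le C_0w^{-1/2}e^{-\gamma_0|n-vt|/w}.
$$

**(b)** The radial motion stays close to the wave restricted to $\Lambda=[-v,N+v]$:

$$
|r_n(t)-1_\Lambda(n)\,r_n^0(t)|\le C_0/v\qquad\text{for all }n.
$$

**(c)** Suppose the initial data $(c,x,\dot x)$ are changed by $\zeta\le M^{-2C_0}$ in $\ell^2$, keeping $\|c\|=1$. Then the estimates on $c$ and $r$ remain true with $M^{C_0}\zeta$ added to their right-hand sides.

The choice $w=\tau^{-1/6}$ gives, for small $\tau$, transport over

$$
N=\big\lfloor\exp\big(\tfrac12\gamma_0\tau^{-1/6}\big)\big\rfloor
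$$

base pairs. For any shorter distance $N\ge1/\tau$ one may take $w=\gamma_0^{-1}\log(N/\tau)$. The width of the carrier is then logarithmic in the distance travelled.

Two cases are of particular interest.

- *Equal ionization energies.* In the main setting of [4] we have $\Delta=0$. The amplitudes can all be equal, and $\rho$ can be any sufficiently small constant, provided $\alpha<k/4$. An arbitrarily weak radial wave then carries the charge across any arrangement of hard and soft base pairs.

- *Realistic ionization energies.* For a difference of 0.5 eV and $\alpha=0.05$, any $\rho\in(6.25,12]$ works. The lower end corresponds to about 1 Å.

The results compare as follows.

| Carrier | Sequence | Site energies | Status |
|---|---|---|---|
| Kicked twist polaron [3] | uniform stiffness | random, up to about $\pm0.05$ eV | simulated |
| Kicked twist polaron [4] | one foreign pair | equal or weakly disordered | simulated |
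| Guided radial polaron | arbitrary | arbitrary, spread below 0.96 eV at $\alpha=0.05$ | proved for small $\tau$ |

### 3.4 Proof of the theorem

The letters $C$ and $\gamma$ denote large and small positive constants. They are independent of the chain, of $w,\tau,N$, and of $\gamma_0$. A quantity is *negligible*, written $\mathfrak n$, if it is at most $M^Ce^{-\gamma w}$. Since $w$, $T$ and $1/\tau$ are at most $M$, multiplication by their powers preserves negligibility. We choose $\gamma_0$ last, so that the finitely many negligible quantities below are at most $e^{-\gamma_0w}$.

With small constants $\mu,\vartheta$ fixed in Appendix A, put

$$
y_n=n-vt,\quad \kappa=\frac\mu w,\quad \ell=\vartheta v,\quad \sigma_n=\frac1{\cosh\kappa y_n},\quad \chi_n=\frac1{1+e^{-\kappa\ell}\cosh\kappa y_n}. \tag{9}
$$

The weight $\sigma$ and the window $\chi$ act by multiplication. For real $t$ we have $\sigma(1-\chi)\le e^{-\kappa\ell}=e^{-\mu\vartheta w}$. For analytic vector functions we write $u^\dagger(t)=\overline{u(\bar t)}^{\,T}$.

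Let $S(s)=\sin(s\sqrt K)/\sqrt K$. Since $K$ is bounded and couples only nearest neighbours, its power series gives the first of the following bounds, for $s\ge0$:

$$
|S(s)_{nn'}|\le s\,e^{Cs-|n-n'|},\qquad \|\sigma(t)S(s)\sigma(t-s)\|\le Cs\,e^{-\kappa vs/2}. \tag{10}
$$

The second follows from $|\sigma_n(t)\sigma_{n'}(t-s)|\le Ce^{\kappa|n-n'|-\kappa vs}$, because $\kappa v=\mu w$ is large. It also holds for $|\operatorname{Im}t|\le1/w$. It expresses that the charge outruns the lattice waves that it emits.

The next two propositions are proved in the appendices.

**Proposition 1.** There are functions $\psi,\lambda,\hat x$, analytic on a strip $|\operatorname{Im}t|\le\delta=\gamma w^{-3}$. For real $t$, the functions $\lambda,\hat x$ are real and $\|\psi\|=1$. With

$$
\hat H=h(\hat x)+1-\chi,\qquad \tilde A=\hat H-\lambda+v^{-1}\psi\psi^\dagger,\qquad F=-\nabla_x\big(\psi^\dagger h(x)\psi\big)\big|_{x=\hat x},
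$$

they have the following properties.

(i) On the strip, $|\lambda|\le C$, the configuration $\hat x$ lies within $C/v$ of $\mathcal B$ in the supremum norm, and $\|\sigma^{-2}\psi\|+w^{1/2}\|\sigma^{-2}\psi\|_\infty\le C$.

(ii) On the strip, $\operatorname{Re}\langle f,\sigma^{-1}\tilde A\sigma f\rangle\ge\gamma v^{-1}\|f\|^2$ for all $f$.

(iii) For real $t$,

$$
\|i\tau\dot\psi-(\hat H-\lambda)\psi\|=\mathfrak n,\qquad \Big\|\sigma\Big(x^0+\int_0^\infty S(s)F(t-s)\,ds-\hat x\Big)\Big\|_\infty=\mathfrak n .
$$

Define $B\eta=(1-\psi\psi^\dagger)\,(h'(\hat x)\eta)\,\psi$. Let $K_1$ be the Hessian of $\psi^\dagger h(x)\psi$ at $x=\hat x$.

**Proposition 2.** Let $A(t)$, $0\le t\le T$, be continuous and self-adjoint, with $\|A\|\le C$ and $\|(A-\tilde A)\sigma\|=\mathfrak n$. Let $X=(\xi,\eta,\dot\eta)$, with $\eta$ real, solve

$$
i\tau\dot\xi=A\xi+B\eta+f_1,\qquad \ddot\eta+(K+K_1)\eta+2\operatorname{Re}B^\dagger\xi=f_2 . \tag{11}
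$$

Then, under (8) with $\gamma_0$ small,

$$
\sup_{[0,T]}\|X\|\le M^C\Big(\|X(0)\|+\sup_{[0,T]}\|(f_1,f_2)\|\Big).
$$

No gap is assumed for $A$, which may have arbitrary levels far from the charge.

*Approximate solution.* Put

$$
x^a(t)=1_\Lambda x^0(t)+\int_0^{t+1}S(s)F(t-s)\,ds .
$$

Both $x^a$ and $\dot x^a$ lie in $\ell^2$, and $\ddot x^a+Kx^a=F$. By (i), $|F_n|\le Cw^{-1}\sigma_n^4$. The radial oscillators are uncoupled, so the radial part of the integral is at most

$$
Cw^{-1}\int_{\mathbb R}\sigma_n(s)^4\,ds\le C/v. \tag{12}
$$

For $0\le t\le T$ we have $\sigma\le2e^{-\kappa v}$ outside $\Lambda$. By (10), the omitted range $s>t+1$ contributes negligibly after multiplication by $\sigma$. Hence (iii) gives $\|\sigma(x^a-\hat x)\|_\infty=\mathfrak n$.

It follows that $\|(h(x^a)-\hat H)\sigma\|=\mathfrak n$. Derivatives of $h$ acting on $\psi$ can likewise be evaluated at $x^a$ or at $\hat x$ with negligible difference. In particular,

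$$
f_0:=i\tau\dot\psi-(h(x^a)-\lambda)\psi
$$

is negligible, and $A=h(x^a)-\lambda+v^{-1}\psi\psi^\dagger$ satisfies the hypotheses of Proposition 2.

*Exact solution.* Solve (3) with data within $\zeta$ of $(\psi(0),x^a(0),\dot x^a(0))$. Write

$$
x=x^a+\eta,\qquad c=e^{i\Theta}(p\psi+\xi),\qquad \xi\perp\psi,\qquad p=(1-\|\xi\|^2)^{1/2}.
$$

This decomposition is differentiable, and the solution continues, as long as $\|X\|\le1/2$. With $m=\tau\dot\Theta+\lambda$ and $h_1=h(x)-h(x^a)$, the first equation in (3) becomes

$$
i\tau\dot\xi=(h(x^a)-\lambda)\xi+m\xi+(mp-i\tau\dot p)\psi-pf_0+h_1(p\psi+\xi).
$$

Take the scalar product with $\psi$ and use $\langle\psi,\dot\xi\rangle=-\langle\dot\psi,\xi\rangle$. The terms containing $h(x^a)-\lambda$ cancel, leaving

$$
mp-i\tau\dot p=-\langle\psi,h_1\psi\rangle+O(\mathfrak n+\|X\|^2).
$$

Since $m$ is real, $|m|\le C\|X\|+\mathfrak n$. Substitution, together with $\psi^\dagger\xi=0$, gives the first equation in (11) with $\|f_1\|\le\mathfrak n+C\|X\|^2$. Taylor expansion of the lattice force gives the second, with the same bound on $f_2$.

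Apply Proposition 2 with the sources cut off after time $t$. The continuous function $Z(t)=\sup_{[0,t]}\|X\|$ then satisfies

$$
Z\le M^C(\zeta+\mathfrak n+Z^2).
$$

For $C_0$ large and $\gamma_0$ small we have $4M^{2C}(\zeta+\mathfrak n)<1$. Continuity yields $Z(T)\le2M^C(\zeta+\mathfrak n)$. Together with (i) and (12), this proves (a), (b) and (c). ∎

## 4 Conclusions

In the nonlinear twist-radial model, no base-pair sequence satisfying (4) prevents the transport of a localized charge. A radial wave that locally levels the site energies carries it over a distance exponential in a power of $1/\tau$. The result is uniform over sequences, includes the full reaction of the charge on both lattice fields, and covers the ionization energies left open in [4]. It also shows that twist modes are not the only modes able to carry charge through inhomogeneous DNA.

The result has definite limits. It is asymptotic in $\tau$. We have not computed $w_0$ or $\gamma_0$, so we make no quantitative claim at the value $\tau=0.053$ used in [4], and we do not claim that the exponent $1/6$ is optimal.

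The wave must be prepared along the whole route, with energy proportional to $N$, although by (b) it is left almost intact. The theorem therefore does not contradict the reflection and trapping of locally kicked polarons. Temperature and anharmonicity of the hydrogen bonds are not included. The latter would matter at amplitudes near 1 Å.

## Appendix A. Travelling polaron-like states

We prove Proposition 1. We first choose $\mu$ small, then $\vartheta\le\mu$ small, and then $w$ large. The constants in A.1 and A.2 are independent of $\mu$ and $\vartheta$. Those in A.3 may depend on $\mu$ but not on $\vartheta$.

### A.1 The gap in a single trough

Let $H_0(t)=h\big(x^*+\chi(x^0-x^*)\big)+1-\chi$, first for real $t$. The radial coordinates of this configuration are

$$
-\rho_n+\chi_n\rho_n\big(1-\cos(\sqrt{b_n}\,y_n/v)\big).
$$

They lie in $[-\rho_n,0]$, because the cosine is positive for $|y_n|\le2\ell$ and $\chi_n\le1/2$ elsewhere. Thus $H_0$ has the form (5), with $1\le V_n\le C$ and a potential $W_n$ in place of $U_n$.

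We have $\chi_n\ge1/2$ for $|y_n|\le\ell$, and $1-\chi_n\ge1/3$ otherwise. Admissibility and (6) give, for any fixed $L\ge1$ and large $w$,

$$
W_n\ge\gamma\min(y_n^2/v^2,1)-1/v,\qquad |W_n|\le CL^2/v\quad\text{if }|y_n|\le2Lw. \tag{13}
$$

**Lemma 2.** The bottom $\lambda_0$ of the spectrum of $H_0$ is a simple eigenvalue with $|\lambda_0|\le C/v$. The rest of the spectrum lies above $\lambda_0+\gamma/v$.

*Proof.* The trial vector $(1-|y_n|/w)_+$ and (13) give $|\lambda_0|\le C/v$. This is below the essential spectrum, so there is a positive normalized ground state $\psi_0$. For every $f$,

$$
Q(f):=\langle f,(H_0-\lambda_0)f\rangle=\sum_nV_n\psi_{0,n}\psi_{0,n-1}\Big|\frac{f_n}{\psi_{0,n}}-\frac{f_{n-1}}{\psi_{0,n-1}}\Big|^2. \tag{14}
$$

Let $I=\{n:|y_n|\le Lw\}$. By (13), a unit vector with $Q(f)\le1/v$ has squared norm at most $C/L^2$ outside $I$. This applies in particular to $\psi_0$.

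Insert in (14) the function equal to 1 on $I$ and decreasing linearly to 0 at $|y_n|=2Lw$. Then $Q\le C_L/w$. Each bond in $I$ contributes at least $(\log\psi_{0,n}-\log\psi_{0,n-1})^2$. By the Cauchy–Schwarz inequality, $\log\psi_0$ varies by at most $C_L$ on $I$. Hence $\psi_{0,n}^2\ge\gamma_L/w$ there.

Now let $f\perp\psi_0$ be a unit vector with $Q(f)\le1/v$. By (14), $f/\psi_0$ varies on $I$ by at most $C_Lw\sqrt{Q(f)}$. Let $\beta$ be one of its values there. For large $L$ we have $|\beta|\le2(1+C_Lw\sqrt{Q(f)})$. Splitting the scalar product into $I$ and its complement gives

$$
1=\langle f,f-\beta\psi_0\rangle\le C_Lw\sqrt{Q(f)}+C/L^2 .
$$

Fixing $L$ large, we obtain $Q(f)\ge\gamma/v$. ∎

### A.2 Weights and complex times

Put $(\nabla f)_n=f_n-f_{n-1}$ and $\|f\|_+^2=\|f\|^2+v\|\nabla f\|^2$. Let $\|\cdot\|_-$ be the dual norm. Then

$$
\|f\|_\infty\le w^{-1/2}\|f\|_+,\qquad \langle f,(H_0+2/v)f\rangle\ge\|f\|_+^2/v.
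$$

On a circle around $\lambda_0$ of radius $\gamma/(2v)$, with $\gamma$ from Lemma 2, the resolvent therefore has norm at most $Cv$ from $\|\cdot\|_-$ to $\|\cdot\|_+$.

For $j=0,1,2$, conjugation by $\sigma^j$ multiplies the two entries on bond $n$ by $e^{\pm\beta_n}$, where $|\beta_n|\le2\kappa$. Separate $\cosh\beta_n-1$ from $\sinh\beta_n$, and use

$$
\bar f_ng_{n-1}-\bar f_{n-1}g_n=\overline{(\nabla f)_n}\,g_n-\bar f_n(\nabla g)_n.
$$

This gives

$$
|\langle f,(\sigma^{-j}H_0\sigma^j-H_0)g\rangle|\le C\mu v^{-1}\|f\|_+\|g\|_+ . \tag{15}
$$

The operator $\sigma^{-j}H_0\sigma^j$ is analytic and bounded for $|\operatorname{Im}t|\le\gamma/w$. By Cauchy's estimate it changes by at most $C\vartheta/v$ over a distance $2\delta_0$, where $\delta_0=\vartheta w^{-3}$.

Expand its resolvent on the circle in a Neumann series about $H_0(\operatorname{Re}t)$. It follows that the eigenvalue $\lambda_0$, its projection $P_0$ and the reduced resolvent $\mathsf R$ continue analytically to $|\operatorname{Im}t|\le2\delta_0$. There $|\lambda_0(t)-\lambda_0(\operatorname{Re}t)|\le C\vartheta/v$, and

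$$
\|\sigma^{-j}P_0\sigma^j-P_0(\operatorname{Re}t)\|_{-\to+}\le C\mu,\qquad \|\sigma^{-2}\mathsf R\,\sigma^2\|_{-\to+}\le Cv. \tag{16}
$$

The matrix $H_0$ is symmetric, so $\psi_0$ continues with $\psi_0^T\psi_0=1$ and $P_0=\psi_0\psi_0^T$. By (16), $\|\sigma^{-2}\psi_0\|_+\|\sigma^2\psi_0\|\le C$. The second factor is bounded below, since $\psi_0(t)$ is close to $\psi_0(\operatorname{Re}t)$, which is concentrated in $I$. Hence $\|\sigma^{-2}\psi_0\|_+\le C$.

### A.3 Including the reaction of the charge

Consider pairs $(q,z)$ analytic on a strip, with $\psi_0^Tq=0$ and with $z$ real for real $t$. Their norm is

$$
\mathcal N(q,z)=\sup_t\|\sigma^{-2}q\|_++\vartheta^{-1/2}\,v\,\sup_{t,n}e^{-|\operatorname{Re}y_n|/\ell}|z_n| .
$$

For $\mathcal N\le\vartheta^{1/4}$ define

$$
u=\psi_0+q,\qquad \psi=u/(u^\dagger u)^{1/2},\qquad \hat x=x^*+\chi(x^0-x^*+z),
$$

and let $\hat H$ and $F$ be as in Proposition 1. Put $Y=(\hat H-H_0)u-i\tau\dot u$ and $m=\psi_0^TY$. We iterate the map

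$$
q'=-\mathsf R(Y-mq),\qquad z'(t)=\int_0^\infty S(s)F(t-s)\,ds . \tag{17}
$$

Let $j_*=\lfloor\vartheta^{3/2}w\rfloor$. We start from $(0,0)$ on the strip of half-width $\delta_0$ and narrow the strip by $\delta_0/(2j_*)$ at each step.

*Electronic component.* Since $|\chi_n|e^{|\operatorname{Re}y_n|/\ell}\le C$, we have

$$
v\|\sigma^{-2}(\hat H-H_0)\sigma^2\|\le C\vartheta^{1/2}\mathcal N.
$$

Cauchy's estimate and $\tau\le w^{-6}$ give, on the narrower strip,

$$
\tau v\|\sigma^{-2}\dot q\|\le C\tau v\,\frac{j_*}{\delta_0}\,\mathcal N\le C\vartheta^{1/2}\mathcal N,\qquad \tau v\|\sigma^{-2}\dot\psi_0\|\le\frac C{\vartheta w}.
$$

Thus $v|m|$ and, by (16), $\|\sigma^{-2}q'\|_+$ are at most $C\vartheta^{1/2}$ for large $w$. The same estimates applied to differences show that $q'$ has Lipschitz constant $C\vartheta^{1/2}$.

*Lattice component.* Write $y$ for $\operatorname{Re}y_n$. We have $|F_n|\le Cw^{-1}e^{-2\kappa|y|}$. For small $\vartheta$ and large $w$,

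$$
se^{Cs}\le\vartheta e^{vs/\ell}\le\vartheta\, e^{|y|/\ell}\,e^{\kappa|y+vs|}.
$$

Therefore (10) gives

$$
|z_n'|\le\frac Cw\int_0^\infty se^{Cs}e^{-2\kappa|y+vs|}\,ds\le\frac{C\vartheta}{v}\,e^{|y|/\ell}.
$$

For the difference of two pairs, the bound on $F$ acquires a factor $C\mathcal N$ evaluated on that difference. So this component also has size and Lipschitz constant at most $C\vartheta^{1/2}$ in the norm $\mathcal N$.

*Conclusion.* For small $\vartheta$, the iterates stay in the ball and successive differences are at least halved. After $j_*$ steps we have a pair $(q,z)$ with

$$
\mathcal N(q'-q,z'-z)\le2^{1-j_*}=\mathfrak n
$$

on $|\operatorname{Im}t|\le\delta_0/2$. Set $\lambda=\lambda_0+(m+m^\dagger)/2$ and $\delta=\delta_0/4$. Property (i) follows from the bounds above.

For (ii), Lemma 2 shows that at the real time $\operatorname{Re}t$ the form $H_0-\lambda_0+P_0/v$ is at least $\gamma\|f\|_+^2/v$. By (15), (16) and the iteration bounds, $\sigma^{-1}\tilde A\sigma$ differs from it by at most $(C'\mu+C\vartheta^{1/4})\|f\|_+^2/v$, with $C'$ independent of $\mu$. This proves (ii).

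For (iii), equation (17) gives

$$
(\hat H-\lambda_0-m)u-i\tau\dot u=(H_0-\lambda_0)(q-q'),
$$

which is negligible. For real $t$ it follows that $\tau\,\partial_t\log\|u\|=-\operatorname{Im}m+O(\mathfrak n)$. Normalizing $u$ gives the first estimate. The second follows from

$$
x^0+z'-\hat x=(1-\chi)(x^0-x^*+z)+z'-z
$$

and $\sigma(1-\chi)\le e^{-\kappa\ell/2}\sigma^{1/2}$. ∎

## Appendix B. Stability of the travelling states

We prove Proposition 2. Subtracting $\xi(0)$ and $\eta(0)+t\dot\eta(0)$ reduces it to zero initial data. Outside $[0,T]$, set $A=\tilde A$ and let the sources vanish.

Multiply the unknowns and sources by $e^{-\varepsilon t}$, where $\varepsilon\ge1/T$, keeping their names. We work in $\mathcal H=L^2(\mathbb R;\ell^2)$, where $i\partial_t$ is replaced by $D_\varepsilon=D+i\varepsilon$, with $D=i\partial_t$. Until B.4 we assume that the solution lies in $\mathcal H$. All estimates are uniform in $\varepsilon$, and $\approx$ means equality up to negligible operator norm.

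Choose $\nu=\gamma/(\tau v)$ so that the lower bound in Proposition 1(ii) is at least $4\tau\nu\|f\|^2$. Then $\nu\ge\gamma w^4$ and $\delta\nu\ge\gamma w$.

Let $\mathfrak A$ be the algebra of operators $\mathcal Z$ on $\mathcal H$ whose time translates $e^{-isD}\mathcal Ze^{isD}$ extend boundedly and analytically to $|\operatorname{Im}s|\le\delta$. We give it the supremum norm over this strip. It contains bounded Fourier multipliers and multiplication by bounded analytic functions. It is closed under adjoints and complex conjugation.

Let $I$ be an interval, and let $I'$ be a set at distance at least $\nu/2$ from $I$. Conjugating by $e^{\pm\delta D}$ gives

$$
\|1_I(D)\,\mathcal Z\,1_{I'}(D)\|\le2\|\mathcal Z\|_{\mathfrak A}\,e^{-\delta\nu/2}. \tag{18}
$$

By Proposition 1(i), $B=\sigma\hat B\sigma$ and $K_1=\sigma\hat K_1\sigma$, where $\|\hat B\|_{\mathfrak A}\le Cw^{-1/2}$ and $\|\hat K_1\|_{\mathfrak A}\le C/w$.

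### B.1 Response of the charge

In this subsection $\varepsilon$ may have either sign, with $|\varepsilon|\ge1/T$. Put $\mathcal R=(\tau D_\varepsilon-A)^{-1}$ and $\mathcal X_\varepsilon=B^\dagger\mathcal RB$. Self-adjointness of $\tau D-A$ gives

$$
\|\mathcal R\|\le M,\qquad \mathcal X_\varepsilon^\dagger=\mathcal X_{-\varepsilon},\qquad \operatorname{Im}\langle g,\mathcal X_\varepsilon g\rangle=-\tau\varepsilon\|\mathcal RBg\|^2 . \tag{19}
$$

Define

$$
\mathcal T=\tau\min(D,2\nu)+i\tau\varepsilon-\sigma^{-1}\tilde A\sigma+i\tau\dot\sigma/\sigma .
$$

Since $|\dot\sigma/\sigma|\le Cw\le\nu$, the real part of $\mathcal T$ and of all its complex translates is at most $-\tau\nu$. Hence $\|\mathcal T^{-1}\|_{\mathfrak A}\le Cv$. Moreover,

$$
(\tau D_\varepsilon-A)\,\sigma\mathcal T^{-1}=\sigma+\tau\sigma(D-2\nu)_+\mathcal T^{-1}+(\tilde A-A)\sigma\mathcal T^{-1}.
$$

Multiply on the right by $\hat B\sigma\Pi$, where $\Pi=1_{(-\infty,\nu]}(D)$. The last term is negligible by hypothesis. So is the middle one, because

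$$
(D-2\nu)_+\le\delta^{-1}e^{\delta(D-2\nu)},\qquad \|e^{\delta D}\mathcal T^{-1}\hat B\sigma\Pi\|\le Cv\,e^{\delta\nu}.
$$

Applying $\mathcal R$, we obtain $\mathcal RB\Pi\approx\sigma\mathcal T^{-1}\hat B\sigma\Pi$. Put $\mathcal Z_\varepsilon=\hat B^\dagger\sigma^2\mathcal T^{-1}\hat B$, so that $\|\mathcal Z_\varepsilon\|_{\mathfrak A}\le Cw$. Then

$$
\|\mathcal RB\Pi\|\le Cv,\qquad \mathcal X_\varepsilon\Pi\approx\sigma\mathcal Z_\varepsilon\sigma\Pi,\qquad \Pi\mathcal X_\varepsilon\approx\Pi\sigma\mathcal Z_{-\varepsilon}^\dagger\sigma . \tag{20}
$$

Thus the other troughs have a negligible effect on the response below the frequency $\nu$.

### B.2 Slow lattice motion

Return to $\varepsilon>0$ and write $\mathcal X=\mathcal X_\varepsilon$. Eliminating $\xi=\mathcal R(B\eta+f_1)$ from (11) gives

$$
(K-D_\varepsilon^2+\mathcal W)\eta=f,\qquad \mathcal W=K_1+\mathcal X+\bar{\mathcal X},\qquad \|f\|\le CM\|(f_1,f_2)\|. \tag{21}
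$$

Here $\|\mathcal W\|\le CM$. Complex conjugation reverses $D$. Hence (20) provides an operator $\hat{\mathcal W}$, with $\|\hat{\mathcal W}\|_{\mathfrak A}\le Cw$, such that

$$
1_{[-\nu,\nu]}(D)\,(\mathcal W-\sigma\hat{\mathcal W}\sigma)\approx0 . \tag{22}
$$

The operator $G=(K-D_\varepsilon^2)^{-1}$ is convolution with $e^{-\varepsilon s}S(s)1_{s>0}$. Its norm is at most $\varepsilon^{-2}\le M^2$, and (10) gives $\|\sigma G\sigma\|_{\mathfrak A}\le C/w^2$. Thus $\|\sigma G\sigma\hat{\mathcal W}\|_{\mathfrak A}\le C/w$, and

$$
G_1:=(K-D_\varepsilon^2+\sigma\hat{\mathcal W}\sigma)^{-1}=G-G\sigma\hat{\mathcal W}(1+\sigma G\sigma\hat{\mathcal W})^{-1}\sigma G
$$

belongs to $\mathfrak A$ with norm at most $M^C$.

Write (21) as $\eta=G_1f-G_1(\mathcal W-\sigma\hat{\mathcal W}\sigma)\eta$. By (18) and (22), the slow part $\eta_0=1_{[-\nu/2,\nu/2]}(D)\eta$ satisfies

$$
\|\eta_0\|\le M^C\|f\|+\mathfrak n\|\eta\| . \tag{23}
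$$

### B.3 Fast lattice motion

Let $\eta_+=1_{(\nu/2,\infty)}(D)\eta$ and $\eta_-=\bar\eta_+$, so that $\eta=\eta_0+\eta_++\eta_-$. Take the imaginary part of the scalar product of (21) with $\eta_+$. We estimate the terms in turn.

- The free lattice contributes $-2\varepsilon\langle\eta_+,D\eta_+\rangle\le-\varepsilon\nu\|\eta_+\|^2$.

- The term $\langle\eta_+,K_1\eta_+\rangle$ is real, and $\operatorname{Im}\langle\eta_+,\mathcal X\eta_+\rangle\le0$ by (19). All electronic resonances therefore enter with the same sign as the free lattice.

- By (19) and (20), the term of opposite sign is
$$
\operatorname{Im}\langle\eta_+,\bar{\mathcal X}\eta_+\rangle=\tau\varepsilon\|\mathcal RB\eta_-\|^2\le C\tau v^2\varepsilon\|\eta_+\|^2\le\tfrac12\varepsilon\nu\|\eta_+\|^2 .
$$

- The cross terms $\langle\eta_+,K_1\eta_-\rangle$, $\langle\eta_+,\mathcal X\eta_-\rangle$ and $\langle\eta_+,\bar{\mathcal X}\eta_-\rangle=\overline{\langle\eta_-,\mathcal X\eta_+\rangle}$ are at most $\mathfrak n\|\eta_+\|^2$ in modulus, by (18) and (20).

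- Finally, $|\langle\eta_+,\mathcal W\eta_0\rangle|\le CM\|\eta_+\|\|\eta_0\|$.

Together these give

$$
\tfrac12\varepsilon\nu\|\eta_+\|\le\|f\|+CM\|\eta_0\|+\mathfrak n\|\eta\|.
$$

Combining this with (23) and $1/\varepsilon\le M$, we get $\|\eta\|\le M^C\|f\|+\mathfrak n\|\eta\|$. The last term is absorbed when $\gamma_0$ is small.

The formula for $\xi$ now bounds $\xi$. Equation (21) bounds $D_\varepsilon^2\eta$, and hence $D_\varepsilon\eta$. Thus

$$
\|(\xi,\eta,D_\varepsilon\eta)\|_{\mathcal H}\le M^C\|(f_1,f_2)\|_{\mathcal H}. \tag{24}
$$

### B.4 Pointwise estimate

The derivation of (24) applies to arbitrary sources in $\mathcal H$ with $f_2$ real. The coefficients of (11) are bounded, so for large $\varepsilon$ its retarded solution operator is bounded on $\mathcal H$ and satisfies (24).

Changing $\varepsilon$ by $\varepsilon'$, with $|\varepsilon'|\le1$, changes the equations by terms of norm at most $C|\varepsilon'|\,\|(\xi,\eta,D_\varepsilon\eta)\|$. A Neumann series of retarded operators therefore extends boundedness to $\varepsilon-\gamma M^{-C}$. If this value is at least $1/T$, estimate (24) holds there again with the same constant. Finitely many such steps reach $\varepsilon=1/T$.

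For this value the weight $e^{-\varepsilon t}$ is comparable to 1 on $[0,T]$. So (24) bounds the original $X$ in $L^2(0,T)$ by $M^C\sup\|(f_1,f_2)\|$. Integrating

$$
\|\dot X\|\le C\tau^{-1}\big(\|X\|+\|(f_1,f_2)\|\big)
$$

over $[0,T]$ gives the supremum bound. ∎

## References

1. D. Hennig, J. F. R. Archilla and J. Agarwal, Physica D **180**, 256 (2003).
2. M. Barbi, S. Cocco and M. Peyrard, Phys. Lett. A **253**, 358 (1999).
3. F. Palmero, J. F. R. Archilla, D. Hennig and F. R. Romero, *Nonlinear charge transport in DNA mediated by twist modes*, arXiv:nlin/0301036.
4. F. Palmero, J. F. R. Archilla, D. Hennig and F. R. Romero, *Effect of base-pair inhomogeneities on charge transport along DNA mediated by twist and radial polarons*, arXiv:nlin/0307031.
5. A. P. Chetverikov, W. Ebeling and M. G. Velarde, Entropy **18**, 92 (2016).
6. V. Balachandran and J. Gong, *Adiabatic quantum transport in a spin chain with a moving potential*, arXiv:0712.1628.
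7. I. Seidler et al., *Conveyor-mode single-electron shuttling in Si/SiGe for a scalable quantum computing architecture*, arXiv:2108.00879.
8. V. Langrock et al., *Blueprint of a scalable spin qubit shuttle device for coherent mid-range qubit transfer in disordered Si/SiGe/SiO₂*, arXiv:2202.11793.
9. R. L. Frank and Z. Gang, *A non-linear adiabatic theorem for the one-dimensional Landau–Pekar equations*, arXiv:1906.07908.
10. N. Leopold, S. Rademacher, B. Schlein and R. Seiringer, *The Landau–Pekar equations: adiabatic theorem and accuracy*, arXiv:1904.12532.
11. A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).
12. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
13. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
14. V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients*, Wiley (1975).
15. G. Benettin, L. Galgani and A. Giorgilli, Commun. Math. Phys. **113**, 87 (1987).
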